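\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\MZ}{\mathfrak{M}_{\mathbb{Z}}}
\newcommand{\MQ}{\mathfrak{M}_{\mathbb{Q}}}
\newcommand{\hull}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{On the Bendixson criterion for forced systems:\\ chaos, entrainment or period doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

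\begin{abstract}
We prove a Bendixson criterion for systems under arbitrary external forcing. It concerns $C^{1+\alpha}$ skew products in Banach spaces that contract areas over an attractor of a domain with zero first cohomology. First, we show that the fiber entropy vanishes if and only if every ergodic measure is a finite extension of the forcing, possibly followed by an infinite sequence of two-point extensions. No injectivity, monotonicity or strong dissipation is assumed. Second, for almost periodic forcing and zero entropy, we extend M.L.~Cartwright's theorem from almost periodic to arbitrary minimal sets: every frequency of the response is a frequency of the forcing divided by $2^{k}N$, with $N$ depending only on the set. With positive entropy, the number of new frequencies can be unbounded. For area-contracting systems, this solves a problem of M.M.~Anikushin on the frequency modules of almost automorphic flows.
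\end{abstract}

\section{Introduction}

A planar flow that contracts areas in a simply connected domain has no closed orbits there. Smith \cite{Smith} showed that this criterion of Bendixson survives in every dimension and yields much more: if a dissipative autonomous system contracts two-dimensional areas, then each trajectory converges to an equilibrium. The method was developed by Li and Muldowney \cite{LM95,LM96}. Recently, Anikushin \cite{Anikushin} identified its topological content. On a one-dimensional attractor with zero first \v{C}ech cohomology, the only chain recurrent points of a semiflow are equilibria.

We ask what the same hypotheses imply for forced systems. They do not exclude chaos, as the forced Duffing oscillator shows, and the question is what else they allow. For almost periodic forcing, a refinement \cite[Theorem 6.5]{Anikushin} of Cartwright's theorem \cite{Cartwright} shows that an \emph{almost periodic} solution has no frequencies rationally independent of the forcing. However, the minimal sets of such systems are often not almost periodic, even in the absence of chaos \cite{ShenYi}. The paper \cite{Anikushin} ends with the problem of bounding the frequency modules of almost automorphic minimal sets, and explains why the cohomological argument does not apply to them.

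For a single mapping, a guide comes from low-dimensional dynamics. Every ergodic measure of an interval map with zero entropy is a periodic orbit or a dyadic odometer \cite{Misiurewicz,Blokh}. Crovisier, Pujals and Tresser \cite{CPT}, building on \cite{CP}, obtained an analogous and much more detailed description for \emph{mildly dissipative} diffeomorphisms of the disc. These are area-contracting maps whose stable manifolds are assumed to separate the disc. Their proof is organized around periodic orbits and planar topology, and neither is available to us. For aperiodic forcing, the closest results that we know are the Sharkovskii-type theorems for forced interval maps \cite{Klunger,FJJK,AMM}, which concern periodic strips or random periodic orbits.

We work in the following setting. Let $\vartheta$ be a homeomorphism of a compact metric space $\Q$, let $\E$ be a separable real Banach space, and let
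\[
T(q,x)=(\vartheta(q),f_{q}(x)),\qquad T^{n}(q,x)=(\vartheta^{n}(q),f^{n}_{q}(x)),
\]
be a continuous self-map of $\Q\times\E$. We assume the following.
\begin{description}
\item[(H1)] There are a connected open set $\B\subset\E$ with $\check{H}^{1}(\B;\mathbb{Z})=0$ and a compact set $\A=T(\A)\subset\Q\times\B$ that attracts $\Q\times\B$.
\item[(H2)] In a neighborhood of $\A$, the derivative $d_{x}f_{q}$ exists, is norm continuous in $(q,x)$, and is uniformly $\alpha$-H\"older in $x$ for some $\alpha\in(0,1]$.
\item[(H3)] Areas are uniformly contracted over $\A$: there are $C>0$ and $b<1$ such that $\omega_{2}(d_{x}f^{n}_{q})\leq Cb^{n}$ for all $(q,x)\in\A$ and $n\geq1$.
\end{description}
Here $\omega_{2}$ is the maximal expansion of two-dimensional areas, see Section \ref{sec:prelim}. For a global attractor, (H1) holds with $\B$ a large ball. The base may describe periodic, almost periodic, chaotic or bounded random forcing.

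\begin{theorem}\label{th:main}
Suppose that (H1)--(H3) hold, and let $\nu$ be an ergodic measure of $(\Q,\vartheta)$. Then the fiber entropy $h(\A|\nu)$ is zero if and only if every ergodic measure $\mu$ of $(\A,T)$ that projects to $\nu$ is of one of the following two types:
\begin{enumerate}
\item[(a)] $(\A,\mu,T)$ is an $N$-point extension of $(\Q,\nu,\vartheta)$ for some $N\geq1$;
\item[(b)] $(\A,\mu,T)$ is isomorphic over $\Q$ to the inverse limit of a sequence
\[
(\Q,\nu,\vartheta)\leftarrow Y_{0}\leftarrow Y_{1}\leftarrow Y_{2}\leftarrow\cdots,
\]
in which the first arrow is an $N$-point extension for some $N\geq1$ and all the others are two-point extensions.
\end{enumerate}
\end{theorem}

Thus, unless the system produces entropy of its own, its state is determined by the forcing up to finitely many possibilities and a cascade of doublings. As far as we know, this is new even for $\E=\mathbb{R}$, where (H3) is vacuous. When $\Q$ is a point, the two types are periodic orbits and eventually dyadic odometers.

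For almost periodic forcing, we obtain the following. As in \cite{Anikushin}, $\MZ$ and $\MQ$ denote the frequency modules over $\mathbb{Z}$ and $\mathbb{Q}$.

\begin{theorem}\label{th:cartwright}
Let $\pi$ be a continuous skew-product semiflow on $\Q\times\E$ over a minimal almost periodic flow $(\Q,\vartheta)$. Let $\A$ be a compact invariant set with zero topological entropy such that (H1)--(H3) hold for $T=\pi^{\tau}$ and all large $\tau$. Then for any minimal set $\mathcal{X}\subset\A$ there is $N\geq1$ such that the maximal almost periodic factor $(\mathcal{Y},\psi)$ of $\mathcal{X}$ satisfies
\[
\MZ(\vartheta)\subset\MZ(\psi)\subset\bigcup_{k\geq0}\frac{1}{2^{k}N}\,\MZ(\vartheta).
\]
In particular, $\MQ(\psi)=\MQ(\vartheta)$.
\end{theorem}

For instance, the Duffing equation $\ddot{x}+\delta\dot{x}-x+x^{3}=p(t)$, with any $\delta>0$ and any almost periodic $p$, is dissipative and has divergence $-\delta$. Hence it cannot respond with a new independent frequency unless its entropy is positive. Some assumption of this kind is necessary: by Example \ref{ex:horseshoe}, dimension and cohomology alone give no bound for almost automorphic minimal sets.

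The paper is organized as follows. In Section \ref{sec:paths}, we prove a Bendixson criterion for paths, which holds at finite times with exponential accuracy. In Section \ref{sec:charts}, we introduce Lyapunov charts and treat measures with nonzero top exponent by adapting Katok's horseshoe construction \cite{Katok}. The main work is in Section \ref{sec:zero}, which deals with zero exponent. There, distances change subexponentially, so the criterion for paths can be iterated through all scales. This gives a relation ``$z$ lies between $x$ and $y$'' on typical points, which behaves like betweenness in a tree. The idea of reducing a dissipative system to a tree is due to Crovisier and Pujals \cite{CP}; our relation replaces their separating stable manifolds. Theorem \ref{th:cartwright} and the examples are given in Section \ref{sec:cartwright}.

\section{Preliminaries}\label{sec:prelim}

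In this section, we fix notation and recall some facts from ergodic theory. We assume (H1)--(H3) until the end of Section \ref{sec:zero}.

For $v,w\in\E$ and a bounded linear operator $L$, set
\[
|v\wedge w|=\sup_{\|\ell\|,\|\ell'\|\leq1}|\ell(v)\ell'(w)-\ell(w)\ell'(v)|,\qquad \omega_{2}(L)=\sup_{|v|,|w|\leq1}|Lv\wedge Lw|,
\]
where $\ell,\ell'\in\E^{*}$. By John's theorem, $\omega_{2}$ agrees up to absolute factors with the function used in \cite[Section 5]{Anikushin}, so (H3) is the usual condition. For $L\neq0$, there is an operator $L_{1}$ of rank one such that
\begin{equation}\label{eq:rankone}
\|L_{1}\|\leq\|L\|\qquad\text{and}\qquad\|L-L_{1}\|\leq2\omega_{2}(L)/\|L\|.
\end{equation}
Indeed, take a unit vector $v$ with $|Lv|\geq\|L\|/2$ and a unit functional $\ell$ with $\ell(Lv)=|Lv|$, and put $L_{1}w=\ell(Lw)Lv/|Lv|$.

Attraction in (H1) means that any neighborhood of $\A$ contains $T^{n}(\Q\times\B)$ for all large $n$. Hence there is $n_{*}$ such that $f^{n}_{q}(\B)\subset\B$ for all $q$ and $n\geq n_{*}$. We will enlarge $n_{*}$ finitely many times. A \emph{path} always means a path in $\B$, and we omit the index $q$ in $f^{n}_{q}$ when it is clear.

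Let $\mathcal{Z}\subset\Q\times\E$ be compact, project onto $\Q$, and satisfy $T(\mathcal{Z})\subset\mathcal{Z}$. Its \emph{fiber entropy} is $h(\mathcal{Z}|\nu)=\int h_{\mathrm{top}}(T,\mathcal{Z}_{q})\,d\nu(q)$, where the integrand is Bowen's entropy of the fiber over $q$. We need the variational principle of Ledrappier and Walters \cite{LW}:
\begin{description}
\item[(VP)] $h(\mathcal{Z}|\nu)$ is the supremum of the relative entropies $h_{\mu}(T|\vartheta)$ over the invariant measures $\mu$ on $\mathcal{Z}$ that project to $\nu$.
\end{description}

Let $\mu$ be an ergodic measure on $\A$ that projects to $\nu$. We denote its natural extension by $(X,\mu,T)$. A point $z\in X$ over $q$ is a complete trajectory $(\vartheta^{n}(q),z_{n})_{n\in\mathbb{Z}}$, and $z_{0}\in\E$ is its \emph{position}. The conditional measures $\mu_{q}$ on the fibers $X_{q}$ satisfy $T_{*}\mu_{q}=\mu_{\vartheta(q)}$.

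A \emph{joining} is an invariant measure on $k$-tuples of points from a common fiber, with all marginals equal to $\mu$. Unless another joining is named, statements about almost every tuple refer to the independent joining $\int\mu_{q}^{\otimes k}\,d\nu(q)$. Inclusions between subsets of $X_{q}$ are understood modulo $\mu_{q}$. Two points of a fiber are \emph{asymptotic} if $|x_{n}-y_{n}|\to0$ as $n\to+\infty$. The ergodic theorem gives the following.
\begin{description}
\item[(E1)] For any joining, almost every point of a measurable set returns to it with positive frequency.
\item[(E2)] For any joining and any $K\subset X$ with $\mu(K)>0$, an invariant set of tuples of positive measure has a part of positive measure on which the last entry belongs to $K$.
\item[(E3)] If the fiber measures of $\mu$ on $\A$ have no atoms, then almost no pair is asymptotic. (Apply (E1) to the sets $\{|x_{0}-y_{0}|\geq\delta\}$.)
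\end{description}

An \emph{invariant partition} is a measurable family of partitions of the fibers $X_{q}$ into finitely many \emph{cells} of positive measure such that $T$ takes cells onto cells. By ergodicity, all cells have the same measure $1/D$, and we call $D$ the \emph{degree}. The space of cells is a factor of $X$ and a $D$-point extension of $(\Q,\nu,\vartheta)$.

\section{A quantitative Bendixson criterion for paths}\label{sec:paths}

We begin with a version of the Douady--Oesterl\'e covering argument \cite{DO}.

\begin{lemma}\label{lem:cover}
There are $c>0$ and $n_{*}$ such that, for any $q$ and $n\geq n_{*}$, the set $f^{n}_{q}(\B)$ is covered by finitely many sets $S_{i}$ with $\sum_{i}(\diam S_{i})^{2}\leq e^{-cn}$.
\end{lemma}
\begin{proof}
Put $\eta=10^{-3}$. By (H2) and (H3), there are $k\geq1$, $M\geq1$, $r_{*}>0$ and a neighborhood $\mathcal{N}$ of $\A$ with the following property. For $(q,x)\in\mathcal{N}$, the operator $L=d_{x}f^{k}_{q}$ satisfies $\omega_{2}(L)\leq\eta$, $\|L\|\leq M$ and
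\[
|f^{k}_{q}(x+v)-f^{k}_{q}(x)-Lv|\leq2\eta|v|/M\qquad\text{for }|v|\leq r_{*}.
\]
Put $a_{1}=\max\{\|L\|,\sqrt{\eta}\}$ and $a_{2}=2\eta/a_{1}\leq2a_{1}$. Then $L$ is within $a_{2}$ of an operator of rank at most one and norm at most $a_{1}$. This follows from \eqref{eq:rankone} if $\|L\|\geq\sqrt{\eta}$, and otherwise the zero operator will do.

Thus, if $S\ni x$ has diameter $r\leq r_{*}$, then $f^{k}_{q}(S)$ lies within $2a_{2}r$ of a segment of length $2a_{1}r$. It splits into at most $3a_{1}/a_{2}$ sets of diameter at most $6a_{2}r\leq r$. The sum of their squared diameters is at most $216\eta r^{2}\leq r^{2}/2$.

For all large $n'$, the set $T^{n'}(\Q\times\B)$ lies in $\mathcal{N}$, and each of its fibers splits into a bounded number of sets of diameter at most $r_{*}$. We write $n=n'+jk$ with $n'$ large but bounded, and apply the above splitting $j$ times.
\end{proof}

The next statement says that the image of a path has to come exponentially close to the image of any other path with the same ends. It is the only place where the cohomological assumption is used.

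\begin{proposition}\label{prop:paths}
Let $\gamma$ and $\sigma$ be paths with the same ends, $q\in\Q$ and $n\geq n_{*}$. Let $\phi\colon\E\to\mathbb{R}$ be $\Lambda$-Lipschitz, and let $I$ be an interval of length $R$ lying between the values of $\phi$ at the ends of $f^{n}\gamma$. If $R^{2}>\Lambda e^{-cn}$, then there are $p\in\sigma$ and $\tilde{p}\in\gamma$ such that
\[
\phi(f^{n}p)\in I\qquad\text{and}\qquad|f^{n}p-f^{n}\tilde{p}|\leq R.
\]
\end{proposition}
\begin{proof}
Consider the mapping $\Psi(p)=(\phi(f^{n}p),\dist(f^{n}p,f^{n}\gamma))$ of $\B$ into the closed upper half-plane. By Lemma \ref{lem:cover}, its image has outer area at most $\Lambda e^{-cn}$. So it misses a point $P$ in the interior of $I\times[0,R]$. Since $\check{H}^{1}(\B;\mathbb{Z})=0$, the argument of $\Psi-P$ has a continuous branch on $\B$. Hence its increments along $\gamma$ and $\sigma$ are equal.

The curve $\Psi\gamma$ runs along the horizontal axis from one side of $P$ to the other. Therefore, $\Psi\sigma$ must also meet the vertical ray going down from $P$, for otherwise the increments would differ by $2\pi$. Any $p\in\sigma$ mapped to this ray is as required.
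\end{proof}

\section{Lyapunov charts and measures with nonzero exponent}\label{sec:charts}

In this section and the next, $\mu$ is an ergodic measure over $\nu$ whose fiber measures on $\A$ have no atoms. Let $\lambda=\lim\frac{1}{n}\log\|d_{z_{0}}f^{n}_{q}\|\in[-\infty,\infty)$ be its top Lyapunov exponent.

\subsection{Charts and boxes}

The following lemma is a form of the standard Lyapunov charts, cf.\ \cite{Katok,LY}. The function $g_{z}$ is a signed distance to the local stable manifold, and $s_{z}$ measures the displacement along it.

\begin{lemma}\label{lem:charts}
Let $\lambda\geq0$. There is $\chi>0$ such that, for any small $\varepsilon>0$, there are a number $r(z)\in(0,1]$, a unit vector $e_{z}$, and functions $g_{z}\colon\E\to\mathbb{R}$ and $s_{z}\colon\E\to[0,\infty)$ vanishing at $z_{0}$, all measurable in $z$, with the following properties for almost every $z$:
\begin{enumerate}
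\item[1)] $r(T^{\pm1}z)\geq e^{-\varepsilon}r(z)$, the functions $g_{z}$ and $s_{z}$ are $r(z)^{-1}$-Lipschitz, and $|p-z_{0}|\leq3\max\{|g_{z}(p)|,s_{z}(p)\}$;
\item[2)] $g_{z}(p+te_{z})\geq g_{z}(p)+t$ for $t\geq0$, and the sets $\{g_{z}=0,\ s_{z}\leq\rho\}$ are path connected;
\item[3)] the \emph{chart} $\{|g_{z}|\leq r(z),\ s_{z}\leq r(z)\}$ lies in $\B$, and for $p$ in the chart
\[
g_{Tz}(f_{q}p)=\pm e^{\lambda+\theta}g_{z}(p),\qquad s_{Tz}(f_{q}p)\leq e^{-\chi}s_{z}(p)+\varepsilon|g_{z}(p)|,
\]
where $|\theta|\leq\varepsilon$ and the sign depends only on $z$.
\end{enumerate}
If $\lambda<0$, then for almost every $z$ all points near $z_{0}$ are asymptotic to $z$.
\end{lemma}
\begin{proof}
Write $L^{n}_{z}=d_{z_{0}}f^{n}_{q}$, and let $\lambda\geq0$. By \eqref{eq:rankone} and (H3), the measure of noncompactness of $L^{n}_{z}$ decays exponentially. So the semi-invertible Oseledets theorem \cite[Theorem 2.10 and Lemma 2.12]{GTQ} applies. It gives a measurable invariant splitting $\E=E_{z}\oplus V_{z}$ with tempered projections, where $E_{z}$ is finite-dimensional and carries the nonnegative exponents, and all exponents in $V_{z}$ are below some $-3\chi<0$. By (H3), $E_{z}$ is a line. Let $e_{z}$ be a measurable unit vector spanning it.

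For small $\varepsilon'>0$, define
\[
w(z)=\sum_{n\in\mathbb{Z}}e^{-\lambda n-\varepsilon'|n|}|L^{n}_{z}e_{z}|,\qquad|s|_{z}=\sum_{n\geq0}e^{2\chi n}|L^{n}_{z}s|\quad(s\in V_{z}),
\]
where negative iterates are taken along the lines. Both $w(z)$ and $\sup_{|s|\leq1}|s|_{z}$ are tempered, since they decrease by at most a bounded factor from $z$ to $Tz$. We use the coordinates $p=z_{0}+te_{z}/w(z)+s$ and the norm $\max\{|t|,|s|_{z}\}$. This norm lies between $|p-z_{0}|/2$ and $M(z)|p-z_{0}|$, where $M\geq1$ can be chosen with $M(T^{\pm1}z)\leq e^{\varepsilon'}M(z)$.

In these coordinates, the linear part of $f_{q}$ multiplies $|t|$ by a factor in $[e^{\lambda-\varepsilon'},e^{\lambda+\varepsilon'}]$ and contracts $s$ by $e^{-2\chi}$. By (H2), the remainder is $\varepsilon'$-Lipschitz on the ball of radius $2r(z)$, where $r(z)$ is a small constant times $M(z)^{-1/\alpha}$. Radial retraction extends it to a $2\varepsilon'$-Lipschitz mapping of $\E$. The Lyapunov--Perron construction for the extended mappings gives a measurable invariant family of graphs $t=h_{z}(s)$, where $h_{z}$ is $\frac12$-Lipschitz and $h_{z}(0)=0$.

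Put $g_{z}=t-h_{z}(s)$ and $s_{z}=|s|_{z}$. For $\varepsilon'$ small relative to $\varepsilon$, items 1) and 2) and the inequality in item 3) are immediate. The formula for $g_{Tz}$ follows by comparing the images of $(t,s)$ and $(h_{z}(s),s)$. For $\lambda<0$, the same construction with $V_{z}=\E$ makes $f_{q}$ a contraction in the charts.
\end{proof}

For the rest of this subsection, let $\lambda\geq0$. Put $\beta=\min\{c,\chi\}/20$, and fix $\varepsilon\leq\beta/100$ such that $(e^{-\chi}+\varepsilon)e^{\varepsilon}\leq1$, and also $\varepsilon\leq\lambda/2$ if $\lambda>0$. When following the forward orbit of a given $z$, we change the signs of $g_{T^{j}z}$, $j\geq1$, so that the sign in item 3) is always plus.

For $p\in\E$, write $g_{j}=g_{T^{j}z}(f^{j}p)$. Suppose that $s_{z}(p)\leq r(z)/2$ and $|g_{j}|\leq r(T^{j}z)/2$ for $j<n$. By induction, $s_{T^{j}z}(f^{j}p)\leq e^{-\chi j}s_{z}(p)+|g_{j}|$ for $j\leq n$. Thus, the orbit of $p$ stays in the charts for $j<n$, and
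\begin{equation}\label{eq:follow}
|f^{j}p-z_{j}|\leq3\bigl(e^{-\chi j}s_{z}(p)+|g_{j}|\bigr)\qquad\text{for }0\leq j\leq n.
\end{equation}

A set $K\subset X$ of positive measure is called a \emph{box} if there are $r_{0}>0$, $0<d\leq r_{0}^{4}/100$, a point $x_{*}$ and a unit vector $e_{*}$ such that
\[
r(z)\geq r_{0},\qquad|z_{0}-x_{*}|\leq d,\qquad|e_{z}-e_{*}|\leq r_{0}/2\qquad\text{for all }z\in K.
\]
By separability, any set of positive measure contains a box, with $d$ as small as we like for a fixed $r_{0}$. Let $J(t)=x_{*}+te_{*}$. For $z\in K$, the function $g_{z}\circ J$ increases with slopes in $[1/2,1/r_{0}]$. We denote its zero by $u(z)$. Then $|u(z)|\leq2d/r_{0}$, so the path connected set
\[
W(z)=\{g_{z}=0,\ s_{z}\leq3d/r_{0}^{2}\}
\]
contains both $z_{0}$ and $J(u(z))$. By \eqref{eq:follow}, $f^{n}W(z)$ lies within $3e^{-\chi n}$ of $z_{n}$.

\begin{lemma}\label{lem:order}
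If $x,z\in K$ lie in one fiber and are not asymptotic, then $g_{z}(x_{0})$ and $u(x)-u(z)$ are nonzero and have the same sign.
\end{lemma}
\begin{proof}
The set $W(x)$ lies within $11d/r_{0}^{2}$ of $z_{0}$, so $s_{z}\leq r_{0}/2$ on it. By \eqref{eq:follow}, a zero of $g_{z}$ in $W(x)$ would be asymptotic to both $z$ and $x$. Hence $g_{z}$ has the same nonzero sign at $x_{0}$ and at $J(u(x))$.
\end{proof}

\subsection{A criterion for positive entropy}

For a path $\sigma_{0}$, let $C(\sigma_{0})$ be the projection to $\E$ of the union of $\A$, $\Q\times\sigma_{0}$, and all $T^{n}(\Q\times\sigma_{0})$ with $n\geq n_{*}$. By (H1), this is a compact subset of $\B$. The following lemma contains the counting argument common to our two horseshoe constructions.

\begin{lemma}\label{lem:branch}
Let $\G$ be a set of $k$-tuples of positive measure, and for $\xi\in\G$ let $\Gamma(\xi)$ be a family of paths containing a fixed path $\sigma_{0}$. Suppose that there are $n_{0}\geq n_{*}$ and numbers $\delta_{n}>0$ with the following property. If $n\geq n_{0}$, both $\xi$ and $T^{n}\xi$ belong to $\G$, $\sigma\in\Gamma(\xi)$, and both $\sigma$ and $f^{n}\sigma$ lie in $C(\sigma_{0})$, then $\sigma$ has two subpaths at distance at least $\delta_{n}$ whose $f^{n}$-images belong to $\Gamma(T^{n}\xi)$. Then $h(\A|\nu)>0$.
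\end{lemma}
\begin{proof}
For $\xi\in\G$ over $q$, let $0=t_{0}<t_{1}<\cdots$ be every $n_{0}$th return time to $\G$. By (E1), for almost every $\xi$ the ratio $t_{j}/j$ has a finite limit $a$. For large $j$, at least half of the first $j$ gaps $t_{i+1}-t_{i}$ do not exceed $3a$.

Starting from $\sigma_{0}$, we apply the hypothesis at the times $t_{i}$. We keep both subpaths at the short gaps and one subpath at the others. This produces at least $2^{j/2}$ points of $\sigma_{0}$ that are $(t_{j},\delta)$-separated, where $\delta=\min_{n_{0}\leq n\leq3a}\delta_{n}$. Hence the compact set $\mathcal{Z}=\A\cup\bigcup_{n\geq0}T^{n}(\Q\times\sigma_{0})$ has $h(\mathcal{Z}|\nu)>0$. Its invariant measures are carried by $\A$, so (VP) gives $h(\A|\nu)=h(\mathcal{Z}|\nu)$.
\end{proof}

\begin{proposition}\label{prop:nonzero}
We have $\lambda\geq0$. If $\lambda>0$, then $h(\A|\nu)>0$.
\end{proposition}
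\begin{proof}
If $\lambda<0$, then Lemma \ref{lem:charts} gives a set of asymptotic pairs of positive measure, contrary to (E3).

Let $\lambda>0$. Take a box $K$, and put $\rho=r_{0}^{2}/4$ and $\sigma_{0}=J|_{[-\rho,\rho]}$. The space of continuous functions on $C(\sigma_{0})$ is separable. So, after shrinking $K$, we have $|g_{z}-g_{z'}|\leq\rho/20$ on $C(\sigma_{0})$ for all $z,z'\in K$. By (E1), there are $\delta>0$, an integer $M$ with $e^{-\chi M}\leq\delta/24$, and a set $\G$ of positive measure consisting of pairs $(x,y)$ from $K$ with $|x_{M}-y_{M}|\geq\delta$. Let $\Gamma(x,y)$ consist of the paths within $\rho$ of $x_{*}$ on which each of $g_{x}$ and $g_{y}$ takes both values $\pm\rho/20$. It contains $\sigma_{0}$.

Fix $0<\eta\leq\rho/20$ with $e^{\lambda M}\eta\leq\delta/24$. Let $\sigma\in\Gamma(x,y)$ and $z\in\{x,y\}$, and put
\[
\eta_{j}=\min\{e^{(\lambda-\varepsilon)j}\eta,\ r(T^{j}z)/2\}.
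\]
Then $\eta_{j+1}\leq e^{\lambda-\varepsilon}\eta_{j}$, and $s_{z}\leq r(z)/2$ on $\sigma$. By Lemma \ref{lem:charts}, there are nested subpaths $\sigma^{j}$ of $\sigma$ such that the range of $g_{T^{j}z}$ on $f^{j}\sigma^{j}$ is $[-\eta_{j},\eta_{j}]$.

If $n$ is large and $T^{n}(x,y)\in\G$, then $\eta_{n}\geq\rho/10$. Take a subpath $\sigma_{z}$ of $\sigma^{n}$ for which the range at time $n$ is $[-\rho/10,\rho/10]$. By \eqref{eq:follow}, $f^{n}\sigma_{z}$ lies within $\rho/2$ of $z_{n}$. By the choice of $K$, it belongs to $\Gamma(T^{n}(x,y))$ whenever $f^{n}\sigma\subset C(\sigma_{0})$. Again by \eqref{eq:follow}, $f^{M}\sigma_{z}$ lies within $\delta/4$ of $z_{M}$. Since $f^{M}$ is uniformly continuous on $\Q\times C(\sigma_{0})$, the distance between $\sigma_{x}$ and $\sigma_{y}$ is bounded below. Thus, Lemma \ref{lem:branch} applies.
\end{proof}

\section{Measures with zero exponent}\label{sec:zero}

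In this section, we complete the proof of Theorem \ref{th:main}. We assume that $\lambda=0$. If
\begin{equation}\label{eq:small}
s_{z}(p)\leq r(z)/2\qquad\text{and}\qquad|g_{z}(p)|\leq e^{-2\varepsilon n}r(z)/2,
\end{equation}
then Lemma \ref{lem:charts} shows by induction that \eqref{eq:follow} holds and that
\begin{equation}\label{eq:neutral}
g_{j}=e^{\theta_{j}}g_{z}(p)\quad\text{with }|\theta_{j}|\leq\varepsilon j,\qquad0\leq j\leq n.
\end{equation}

\subsection{Points lying between two others}

The key lemma shows that a path cannot go around the stable manifold of $z$ without being drawn to the orbit of $z$.

\begin{lemma}\label{lem:separation}
For $n_{*}$ large enough, the following holds. Let $n\geq n_{*}$ and $r(z)\geq e^{-2\varepsilon n}$. Suppose that a path $\sigma$ contains points $p^{-}$ and $p^{+}$ with
\[
|p^{\pm}-z_{0}|\leq e^{-\beta n}\qquad\text{and}\qquad g_{z}(p^{-})\leq0\leq g_{z}(p^{+}).
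\]
Then $\dist(z_{k},f^{k}\sigma)\leq e^{-\beta k/4}$ for all $k\geq0$.
\end{lemma}
\begin{proof}
On the segment $\gamma=[p^{-},p^{+}]$, both $|g_{z}|$ and $s_{z}$ are at most $e^{(2\varepsilon-\beta)n}$. So $\gamma\subset\B$, and \eqref{eq:small} holds on $\gamma$. In particular,
\begin{equation}\label{eq:stage}
\dist(z_{j},f^{j}\sigma)\leq|f^{j}p^{+}-z_{j}|\leq e^{-\beta n/2}\qquad\text{for }0\leq j\leq n.
\end{equation}

We claim that the hypotheses also hold for the point $T^{n}z$, the number $2n$ and the path $f^{n}\sigma$. Clearly, $r(T^{n}z)\geq e^{-3\varepsilon n}$. Put $\phi=g_{T^{n}z}$, $\tau=e^{-3\beta n}$ and $R=e^{-6\beta n}$. By \eqref{eq:neutral}, $\phi(f^{n}p^{-})\leq0\leq\phi(f^{n}p^{+})$. By \eqref{eq:follow}, any point of $f^{n}\gamma$ with $|\phi|\leq2\tau$ lies within $9\tau$ of $z_{n}$.

If $\phi(f^{n}p^{+})\leq2\tau$, then $f^{n}p^{+}$ serves as the new point $p^{+}$. Otherwise, we apply Proposition \ref{prop:paths} to $\gamma$ and the part of $\sigma$ between $p^{-}$ and $p^{+}$, with $I=[\tau,\tau+R]$ and $\Lambda=e^{3\varepsilon n}$. The resulting points satisfy $\phi(f^{n}p)>0$ and $|\phi(f^{n}\tilde{p})|\leq2\tau$. Hence $|f^{n}p-z_{n}|\leq9\tau+R\leq e^{-2\beta n}$, and $f^{n}p$ serves as the new point $p^{+}$. The new point $p^{-}$ is found in the same way. This proves the claim.

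Iterating the claim and using \eqref{eq:stage}, we get $\dist(z_{k},f^{k}\sigma)\leq e^{-\beta2^{i}n/2}$ for $(2^{i}-1)n\leq k\leq(2^{i+1}-1)n$ and all $i\geq0$.
\end{proof}

We say that $z\in X_{q}$ \emph{lies between} sets $U,V\subset\E$ if $\dist(z_{n},f^{n}\sigma)\to0$ uniformly over all paths $\sigma$ that meet both $U$ and $V$. For $x,y\in X_{q}$, we write $z\in\hull{x,y}$ if $z$ lies between the open $\delta$-balls around $x_{0}$ and $y_{0}$ for some $\delta>0$, which is called a \emph{radius} of the triple. This relation is symmetric in $x$ and $y$. It is Borel, since for fixed $n$ and $\delta$ the supremum of the above distances is lower semicontinuous. Put
\[
m(x,y)=\mu_{q}(\hull{x,y}).
\]

From now on, we use only boxes for which $2d<e^{-\beta n}$ for some $n\geq n_{*}$ with $r_{0}\geq e^{-2\varepsilon n}$. If $x,z,y$ are pairwise nonasymptotic points of such a box with $u(x)<u(z)<u(y)$, then Lemmas \ref{lem:order} and \ref{lem:separation} give $z\in\hull{x,y}$. By (E3), we obtain the following.

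\begin{corollary}\label{cor:middle}
In almost every triple of points of a box, one point $z$ and the two others $x,y$ satisfy $z\in\hull{x,y}$.
\end{corollary}

The next lemma allows us to verify the relation at a single moment of time.

\begin{lemma}\label{lem:certificate}
Let $x,y,z\in X_{q}$, $n\geq n_{*}$, $\delta>0$ and $U,V\subset\E$. Suppose that $f^{n}\sigma$ meets $U$ and $V$ for every path $\sigma$ from $x_{0}$ to $y_{0}$, and that $T^{n}z$ lies between the open $\delta$-neighborhoods of $U$ and $V$. Then $z\in\hull{x,y}$.
\end{lemma}
\begin{proof}
Take balls in $\B$ around $x_{0}$ and $y_{0}$ whose $f^{n}$-images have diameters less than $\delta$. A path $\sigma$ joining these balls extends by two segments to a path from $x_{0}$ to $y_{0}$. Hence $f^{n}\sigma$, which is a path in $\B$, meets both $\delta$-neighborhoods.
\end{proof}

\begin{lemma}\label{lem:hull}
The sets $\hull{x,y}$ have the following properties:
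\begin{enumerate}
\item[(a)] For any joining, the set $\{(x,y,z):z\in\hull{x,y}\}$ is invariant modulo zero. In particular, $m$ is invariant;
\item[(b)] For almost every $(x,w,y)$ with $w\in\hull{x,y}$, we have $\hull{x,w}\subset\hull{x,y}$;
\item[(c)] For any joining and almost every $(x,w,y)$, we have $\hull{x,y}\subset\hull{x,w}\cup\hull{w,y}$;
\item[(d)] $m(x,y)>0$ for almost every $(x,y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $H$ be this set. Lemma \ref{lem:certificate} with $U=\{x_{n}\}$ and $V=\{y_{n}\}$ gives $T^{-n}H\subset H$ for $n\geq n_{*}$. Hence $T^{-n}H=H=T^{-n-1}H$ modulo zero, and so $T^{-1}H=H$.

(b) Let $z\in\hull{x,w}$ with radius $\delta$. By (E1), we may assume that the same is true of $T^{n}(x,w,z)$ for arbitrarily large $n$. For large $n$, the $f^{n}$-image of any path from $x_{0}$ to $y_{0}$ contains $x_{n}$ and meets the $\delta/2$-ball around $w_{n}$. So Lemma \ref{lem:certificate} applies.

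(c) Let $Z=\hull{x,y}\setminus(\hull{x,w}\cup\hull{w,y})$, and suppose that $\mu_{q}(Z)>0$ with positive probability. By (a) and (E2), with positive probability $Z$ meets a given box $K$ in a set of positive measure. Take five typical points $z^{1},\ldots,z^{5}\in Z\cap K$. By Corollary \ref{cor:middle} and (E1), there are $\delta>0$ and arbitrarily large $n$ such that, among any three of the points $T^{n}z^{i}$, one lies between the other two with radius $\delta$. Let $U_{i}$ be the $\delta/2$-ball around $z^{i}_{n}$. Since $z^{i}\in\hull{x,y}$, for large $n$ the $f^{n}$-image of any path from $x_{0}$ to $y_{0}$ meets every $U_{i}$.

For each $i$, either all paths from $x_{0}$ to $w_{0}$ or all paths from $w_{0}$ to $y_{0}$ have images meeting $U_{i}$, since otherwise we could concatenate two exceptions. One of the alternatives holds for three indices. By Lemma \ref{lem:certificate}, one of these three points belongs to $\hull{x,w}$ or $\hull{w,y}$. This contradicts the definition of $Z$.

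(d) Otherwise, by (a) and (E2), the set $\{y\in K:m(x,y)=0\}$ has positive measure for a set of $x$ of positive measure. By (c), $m$ vanishes on almost all pairs from this set. This contradicts Corollary \ref{cor:middle}.
\end{proof}

\subsection{Cyclic triples and positive entropy}

We call a triple $(a,b,c)$ \emph{cyclic} if $a\in\hull{b,c}$, $b\in\hull{a,c}$ and $c\in\hull{a,b}$. The following is our substitute for the principle that period three implies chaos.

\begin{proposition}\label{prop:three}
If cyclic triples have positive measure, then $h(\A|\nu)>0$.
\end{proposition}
\begin{proof}
Three applications of the Cauchy--Schwarz inequality give a set of tuples $\xi=(a,a',b,b',c,c')$ of positive measure for which all eight triples in $\{a,a'\}\times\{b,b'\}\times\{c,c'\}$ are cyclic. We regard the three letters as colors. The set $\hull{a,b}$ contains $c$ and $c'$. By Lemma \ref{lem:hull}(b), it almost surely contains $a'\in\hull{c,b}$ and $b'\in\hull{a,c}$ as well. So it contains points of all three colors, and the same holds for any pair of different colors.

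Hence there are $\delta>0$, $n_{0}\geq n_{*}$ and a set $\G$ of such tuples of positive measure with the following properties. First, the six positions are more than $\delta$ apart. Second, let $\Gamma(\xi)$ be the family of paths joining the $\delta$-balls around two points of different colors. Then, for $\sigma\in\Gamma(\xi)$ and $n\geq n_{0}$, the path $f^{n}\sigma$ passes closer than $\delta/4$ to points of $T^{n}\xi$ of all three colors. After shrinking $\G$, all the families $\Gamma(\xi)$ contain a common path $\sigma_{0}$.

Let $\xi,T^{n}\xi\in\G$, $n\geq n_{0}$ and $\sigma\in\Gamma(\xi)$. For each color $i$, let $D_{i}(p)$ be the distance from $f^{n}p$ to the two points of $T^{n}\xi$ of this color. Put $U_{i}=\{D_{i}\leq\delta/2\}$ and $Z_{i}=\{D_{i}<\delta/4\}$. The closed sets $U_{i}$ are disjoint, and $\sigma$ meets all of them. Let $\sigma'$ be the first, and $\sigma''$ the last, subpath of $\sigma$ that joins two different sets $U_{i}$ and has no interior points in any of them. Their $f^{n}$-images belong to $\Gamma(T^{n}\xi)$, and all $D_{i}$ are at least $\delta/2$ on $\sigma'\cup\sigma''$.

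Up to the end of $\sigma'$, the path $\sigma$ meets at most one set $Z_{i}$. The same is true from the beginning of $\sigma''$ onwards. If $\sigma'$ and $\sigma''$ could be joined by a path avoiding all $Z_{i}$, this shortcut would give a member of $\Gamma(\xi)$ that meets at most two sets $Z_{i}$, which is impossible.

Choose $\delta_{n}$ such that any $\delta_{n}$-ball centered in $C(\sigma_{0})$ lies in $\B$ and has $f^{n}_{q}$-image of diameter less than $\delta/4$ for all $q$. Then $\dist(\sigma',\sigma'')\geq\delta_{n}$ whenever $\sigma\subset C(\sigma_{0})$, because a shorter segment between them would be such a shortcut. Thus, Lemma \ref{lem:branch} applies.
\end{proof}

\subsection{Convex partitions}

For the rest of this section, we assume that $h(\A|\nu)=0$, so that almost no triple is cyclic. An invariant partition is called \emph{convex} if $\hull{x,y}\subset A$ for almost all $x,y$ in a common cell $A$. The combinatorial arguments below are modeled on the theory of tree maps with zero entropy \cite{AGLMM} and on the classical fact that a continuum has non-cut points.

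\begin{lemma}\label{lem:partitions}
There are convex invariant partitions $\PP_{t}$, $t>0$, which become finer as $t$ decreases and whose degrees tend to infinity as $t\to0$. The cell of $z$ depends only on $(q,z_{0})$.
\end{lemma}
\begin{proof}
First, the essential infimum $m_{0}$ of $m$ is zero. Otherwise, consider the pairs with $m(x,y)\leq4m_{0}/3$, and choose $a,b,c$ independently in $\hull{x,y}$. By Lemma \ref{lem:hull}, $\hull{a,b}\subset\hull{a,x}\cup\hull{x,b}\subset\hull{x,y}$. Since $m(a,b)\geq m_{0}$, we have $c\notin\hull{a,b}$ with probability at most $1/4$. So the triple is cyclic with probability at least $1/4$, which is a contradiction.

Fix $t>0$. By ergodicity, the set $A_{1}(x)=\{y:m(x,y)<t\}$ has the same measure $b_{t}>0$ for almost all $x$. The sets $A\subset X_{q}$ such that $m\geq t$ almost everywhere on $A\times(X_{q}\setminus A)$ form a $\sigma$-algebra. Its non-null members have measure at least $b_{t}$. Let $\PP_{t}$ be the partition into its finitely many atoms. The cell of $x$ is the union of the sets $A_{k}(x)$, where $A_{k+1}(x)$ consists of those $y$ for which $A_{1}(y)\cap A_{k}(x)$ has positive measure. Thus, $\PP_{t}$ is a measurable invariant partition. Like $m$, it depends only on $q$ and the positions.

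To handle null sets, we choose an infinite sequence of independent points of $X_{q}$, and join two of them by an edge if $m<t$. Almost surely, all statements that hold almost everywhere are valid for all tuples of distinct vertices, and the components of this graph are the traces of the cells. Let $x,y,z$ be distinct vertices with $z\in\hull{x,y}$, and consider any chain of edges from $x$ to $y$ that avoids $z$. By Lemma \ref{lem:hull}(c), $z\in\hull{w,w'}$ for one of its edges. By Lemma \ref{lem:hull}(b),
\begin{equation}\label{eq:edge}
z\text{ is adjacent to both }w\text{ and }w'.
\end{equation}
In particular, $\PP_{t}$ is convex.

The components have finite diameter, since vertices at distance at least three have essentially disjoint sets $A_{1}$. Fix a vertex $o$, and let $z$ be a farthest vertex in its component. Let $x,y\neq z$ be distinct vertices of this component with $z\in\hull{x,y}$. Shortest chains from $o$ to $x$ and to $y$ avoid $z$, so \eqref{eq:edge} holds for an edge of one of them. Since $z$ is farthest from $o$, this must be the last edge of the chain. Therefore,
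\begin{equation}\label{eq:noncut}
z\in\hull{x,y}\quad\text{implies}\quad\min\{m(x,z),m(y,z)\}<t.
\end{equation}
It follows that the set of $z$ satisfying \eqref{eq:noncut} for almost all $x,y$ in their cell has positive measure. This set is invariant, so it has full measure.

If the degrees were bounded, $\PP_{t}$ would be the same for all small $t$. By Corollary \ref{cor:middle}, the triples in a common cell with $z\in\hull{x,y}$ have positive measure. Letting $t\to0$ in \eqref{eq:noncut}, we would contradict Lemma \ref{lem:hull}(d).
\end{proof}

A cell of small measure could still consist of several distant clusters. To exclude this, we use the criterion for paths a second time.

\begin{lemma}\label{lem:clusters}
Let $\kappa$ be a joining such that $m(x,x')=0$ for $\kappa$-almost every $(x,x')$. Then $\kappa$ is concentrated on the diagonal.
\end{lemma}
\begin{proof}
Suppose the contrary. By invariance, $x_{0}\neq x'_{0}$ with positive probability. Almost all of $X$ is covered by countably many small boxes. So there are boxes $K$ and $K'$, whose positions are at least $\delta>0$ apart, with $\kappa(K\times K')>0$. Objects associated with $K'$ will be primed.

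\emph{Choice of points.} By Lemma \ref{lem:order} and (E3), the distribution of $u$ in a fiber has no atoms. Hence, for almost every $x\in K$, every $\eta>0$ and both signs,
\begin{equation}\label{eq:twosided}
\mu_{q}\{v\in K:|v_{0}-x_{0}|<\eta,\ 0<\pm(u(v)-u(x))<\eta\}>0.
\end{equation}
Indeed, split $K$ into countably many parts on which the position and $u$ oscillate by less than $\eta$. Almost no point realizes the essential supremum or infimum of $u$ on its part of the fiber. The same applies to $K'$.

Fix a $\kappa$-typical pair $(x,x')\in K\times K'$. In the same fiber, there are typical pairs $(y,y')\in K\times K'$ for which
\[
\rho=\max\{|u(y)-u(x)|,\ |u'(y')-u'(x')|\}
\]
is positive and arbitrarily small. By symmetry, we may assume that $\rho=u(y)-u(x)$. By (E1), the ratios of consecutive return times of $(x,x')$ to $K\times K'$ tend to one. So there is a return time $n$, which we may take as large as we like, such that
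\[
e^{-3\beta n}\leq\rho\leq e^{-2\beta n}\qquad\text{and}\qquad|x_{n}-x'_{n}|\geq\delta.
\]

For $v\in K$ in this fiber, write $\phi_{v}=g_{T^{n}v}$. Since $r(T^{n}v)\geq e^{-2\varepsilon n}$, this function is $e^{2\varepsilon n}$-Lipschitz. If $0<|t-u(v)|\leq e^{-2\beta n}$, then \eqref{eq:small} holds for $J(t)$ in the chart of $v$. So \eqref{eq:neutral} and \eqref{eq:follow} give
\begin{equation}\label{eq:transversal}
e^{-2\varepsilon n}\leq\frac{\phi_{v}(f^{n}J(t))}{t-u(v)}\leq e^{2\varepsilon n},\qquad|f^{n}J(t)-v_{n}|\leq e^{-3\beta n/2}.
\end{equation}
The same is true for $K'$. Put $\tau=e^{-4\beta n}$ and $R=e^{-6\beta n}$, and let $S$ be the closed $R$-neighborhood of
\[
\{f^{n}J(t):\ \tau e^{-3\varepsilon n}\leq t-u(x)\leq\tau e^{3\varepsilon n}\}.
\]

\emph{A detour through $K'$.} Let $\sigma_{1}$ be any path from $x_{0}$ to $x'_{0}$, and $\sigma_{2}$ any path from $y'_{0}$ to $y_{0}$. Let $\gamma=J|_{[u(x),u(y)]}$. We form a path $\sigma$ with the same ends by following, in turn, an arc in $W(x)$, the path $\sigma_{1}$, an arc in $W'(x')$, a segment of $J'$, an arc in $W'(y')$, the path $\sigma_{2}$, and an arc in $W(y)$.

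Proposition \ref{prop:paths} with $\phi=\phi_{x}$ and $I=[\tau,\tau+R]$ gives $p\in\sigma$ and $\tilde{p}\in\gamma$ with $\phi_{x}(f^{n}p)\in I$ and $\phi_{x}(f^{n}\tilde{p})\in[\tau/2,2\tau]$. By \eqref{eq:transversal}, $f^{n}p\in S$. Now $\phi_{x}=0$ on $f^{n}W(x)$, while on $f^{n}W(y)$
\[
\phi_{x}\geq\rho e^{-2\varepsilon n}-6e^{(2\varepsilon-\chi)n}>2\tau.
\]
The images of the three primed arcs lie within $e^{-\beta n}$ of $x'_{n}$, whereas $S$ lies within $e^{-\beta n}$ of $x_{n}$. Hence $p\in\sigma_{1}\cup\sigma_{2}$. Since the two paths were arbitrary, either every $f^{n}\sigma_{1}$ meets $S$ or every $f^{n}\sigma_{2}$ meets $S$.

\emph{The contradiction.} In the first case, take $v\in K$, not asymptotic to $x$, with
\[
|v_{0}-x_{0}|<e^{-5\beta n}\qquad\text{and}\qquad0<u(v)-u(x)<e^{-5\beta n}.
\]
By \eqref{eq:transversal}, $\phi_{v}\geq\tau e^{-6\varepsilon n}-Re^{2\varepsilon n}\geq R$ on $S$. By Lemma \ref{lem:order} and \eqref{eq:neutral}, $\phi_{v}(x_{n})<0$. By \eqref{eq:transversal} and \eqref{eq:follow}, both $S$ and $x_{n}$ lie within $e^{-\beta n}/2$ of $v_{n}$. So Lemma \ref{lem:separation} shows that $T^{n}v$ lies between small neighborhoods of $\{x_{n}\}$ and $S$. By Lemma \ref{lem:certificate}, $v\in\hull{x,x'}$. Then \eqref{eq:twosided} gives $m(x,x')>0$, which is a contradiction.

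In the second case, we take $v$ equally close to $y$, with $u(v)<u(y)$. Then $\phi_{v}\leq-R$ on $S$ and $\phi_{v}(y_{n})>0$. The same argument gives $m(y,y')>0$.
\end{proof}

\begin{corollary}\label{cor:generate}
The base point and the partitions $\PP_{t}$ generate the $\sigma$-algebra of $X$. In particular, the projection of $X$ to $\A$ is an isomorphism of measure spaces.
\end{corollary}
\begin{proof}
Let $Y$ be the factor they generate, and let $\kappa$ be the relatively independent self-joining of $X$ over $Y$. For $\kappa$-almost every $(x,x')$, both points lie in one cell $A$ of $\PP_{t}$. Let $w$ be an independent point of the fiber. By Lemma \ref{lem:hull}(c) and convexity, $\hull{x,x'}\subset\hull{x,w}\cup\hull{w,x'}\subset A$ for almost every $w\in A$. Letting $t\to0$, we get $m(x,x')=0$. By Lemma \ref{lem:clusters}, $\kappa$ is diagonal, which means that $Y=X$.
\end{proof}

It remains to show that the refinement proceeds by doublings. Fix a box $K$. We call an invariant partition \emph{fine} if, for a set of $q$ of positive measure, some cell has more than $2/3$ of its measure in $K$. Any refinement of a fine partition is fine.

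\begin{lemma}\label{lem:doubling}
Let $\PP$ and $\PP'$ be convex invariant partitions, with $\PP$ fine and $\PP'$ strictly finer. Then there is a convex invariant partition between them, each cell of which consists of two cells of $\PP'$.
\end{lemma}
\begin{proof}
Let $A\neq B$ be cells of $\PP'$ within one cell of $\PP$. By convexity and Lemma \ref{lem:hull}(c), the set $\hull{a,b}\setminus(A\cup B)$ is the same for almost all $(a,b)\in A\times B$. Denote it by $\hull{A,B}$, and let $H(A,B)$ be the family of cells of $\PP'$ that meet it in positive measure. They lie in the same cell of $\PP$. We call $A$ and $B$ \emph{adjacent} if $H(A,B)$ is empty.

In a given cell of $\PP$, choose $A$ and $B$ so that $H(A,B)$ has the least cardinality. Suppose that $C\in H(A,B)$. By Lemma \ref{lem:hull}(b),
\[
H(A,C)\subset(H(A,B)\setminus\{C\})\cup\{B\}.
\]
By minimality, $B\in H(A,C)$, and similarly $A\in H(B,C)$. Then almost every triple in
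\[
(A\cap\hull{B,C})\times(B\cap\hull{A,C})\times(C\cap\hull{A,B})
\]
is cyclic, and this set has positive measure. This can happen only over a null set of $q$. So almost every cell of $\PP$ contains an adjacent pair.

The components of the adjacency graph define an invariant partition $\PP''$ between $\PP$ and $\PP'$. By ergodicity, all its cells consist of the same number $k\geq2$ of cells of $\PP'$. By Lemma \ref{lem:hull}(c), every member of $H(A,B)$ lies on every chain from $A$ to $B$. In particular, $\PP''$ is convex. A finite connected graph has a vertex whose removal leaves it connected, and by ergodicity every cell of $\PP'$ is such a vertex. Hence any two cells of a component are adjacent.

By Corollary \ref{cor:middle}, at most two cells of a component can then meet $K$ in positive measure. So $K$ occupies at most $2/k$ of the measure of any cell of $\PP''$. Since $\PP''$ is fine, $k=2$.
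\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Measures of types (a) and (b) have zero relative entropy. So the ``if'' part follows from (VP) and the ergodic decomposition.

Conversely, let $h(\A|\nu)=0$, and let $\mu$ be an ergodic measure over $\nu$. The mass that the fiber measure gives to a point of $\A$ does not decrease along orbits, so it is almost everywhere constant. If it is positive, then $\mu$ is of type (a).

Otherwise, $\lambda=0$ by Proposition \ref{prop:nonzero}, and the results of this section apply. By Corollary \ref{cor:generate} and martingale convergence, $\PP_{t}$ is fine for some $t$. For each $j\geq1$, repeated application of Lemma \ref{lem:doubling} connects $\PP_{t/j}$ to $\PP_{t/(j+1)}$ by a finite sequence of invariant partitions, each of which halves the cells of the previous one. Together, these partitions generate the $\sigma$-algebra. Hence $\mu$ is of type (b), with $N$ equal to the degree of $\PP_{t}$.
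\end{proof}

\section{Cartwright's theorem for arbitrary minimal sets}\label{sec:cartwright}

Recall that the module $\MZ$ of a minimal almost periodic flow consists of those $\omega\in\mathbb{R}$ for which there is a continuous function $F$ of modulus one that the flow multiplies by $e^{i\omega t}$. These functions span $L^{2}$ of the Haar measure, so measurable eigenfunctions give no other frequencies.

\begin{proof}[Proof of Theorem \ref{th:cartwright}]
The first inclusion holds because $\Q$ is a factor of $\mathcal{X}$. Let $\mu$ be an ergodic measure on $\mathcal{X}$. It projects to the Haar measure $\nu$ on $\Q$, and it is ergodic for $T=\pi^{\tau}$ for all but countably many $\tau$ \cite{PS}. Fix a large such $\tau$. By Theorem \ref{th:main}, $\mu$ is generated by a finite or infinite increasing sequence of $T$-invariant partitions of degrees $D=2^{k}N$.

Let $\omega\in\MZ(\psi)$, and let $F$ be the corresponding eigenfunction, lifted to $\mathcal{X}$. Its conditional expectation with respect to one of these partitions is nonzero, and is an eigenfunction of $T$ with the same eigenvalue. By ergodicity, the two functions are proportional, so $F$ is constant on the cells. Let $G(q)$ be the product of its values on the $D$ cells over $q$. Then $F^{D}/G$ is $T$-invariant and hence constant. Thus, $F^{D}$ is an eigenfunction of the flow with frequency $D\omega$ that depends only on $q$. Therefore, $D\omega\in\MZ(\vartheta)$.
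\end{proof}

\begin{remark}
The proof does not use the continuity of $F$. So the same bound holds for the whole point spectrum of any ergodic measure on $\A$.
\end{remark}

The following example, assembled from classical constructions, shows that the assumption on entropy cannot be omitted.

\begin{example}\label{ex:horseshoe}
Take Smale's horseshoe diffeomorphism of the plane, with one sink, with expansion $3$ and contraction $1/10$ on the horseshoe, and equal to a linear contraction near infinity. It is the period map of a smooth dissipative equation over $\Q=\mathbb{R}/\mathbb{Z}$. The logarithm of the Jacobian has negative integral for every invariant measure, so (H1)--(H3) hold.

For any $k$, coding a minimal rotation of the $k$-torus by its visits to a small ball gives a minimal binary subshift, which is an almost one-to-one extension of the rotation \cite{Paul}. This subshift embeds into the horseshoe. Its suspension is an almost automorphic minimal set with $\dim\MQ(\psi)/\MQ(\vartheta)=k$. Thus, one system whose attractor has one-dimensional fibers with zero first cohomology contains almost automorphic minimal sets with any finite number of new frequencies. \qed
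\end{example}

The remaining features of the theorems are also necessary. Type (b) occurs for the quadratic map at the Feigenbaum parameter. For irrational $a/2\pi$, the planar mapping $(r,\theta)\mapsto(\sqrt{r},\theta+a)$ has zero entropy and an invariant circle with a new frequency. With $\B$ an annulus, it violates only the cohomological condition in (H1). After smoothing at the origin, with $\B$ a disc, it violates only (H3).

We conclude with two limits of our results. They describe invariant measures and frequencies, and make no claim about every individual trajectory. They also correspond to the case $m=1$ of \cite[Theorem 6.5]{Anikushin}. Example \ref{ex:horseshoe} rules out a bound in terms of dimension and cohomology alone for every $m\geq1$. We do not know whether zero entropy, together with contraction of $(m+1)$-dimensional volumes, bounds the number of new frequencies when $m\geq2$.

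\end{document}
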